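\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ellmax}{\ell_{\max}}

\title{Sharp and Instance-Optimal Distinct Counts\\ Under Person-Level Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study private lower bounds on the number of distinct elements in a dataset when each person may hold arbitrarily many elements. Knop and Steinke gave an $\eps$-DP algorithm with error $\frac{28\ell}{\eps}\log\frac{\ellmax}{\beta}$ and running time $O(|D|^{1.5}\ellmax^2)$, where $\ell$ is the largest contribution and $\ellmax$ is an a priori bound on it. We remove $\ellmax$, reduce the time to $|D|^{1+o(1)}$, and reduce the error to $\frac{\ell}{\eps}\big(2\log\frac1\beta+(1+o(1))\log\log\ell+O(1)\big)$. Both leading constants are optimal.

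We then replace the contribution bound by the instance-optimal benchmark. For every fixed $\eps$ and $\beta$ we give a polynomial-time algorithm whose error is at most the number of elements that can be lost by deleting $O(\frac1\eps\log\frac{|D|}{\beta})$ people. This is the guarantee of the shifted inverse mechanism, whose direct implementation takes quasi-polynomial time. Under the randomized Exponential Time Hypothesis, the time cannot also be polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}

How many different words, websites or products appear in a dataset? We want to answer this question under differential privacy (DP) \cite{DMNS06}, protecting everything that any one person contributes.

A dataset is a list $D=(u_1,\dots,u_n)$ of finite sets, one for each person. Its size is $|D|:=\sum_i|u_i|$ and its distinct count is $\DC(D):=|\bigcup_i u_i|$. A single new person can increase the count by any amount, so there is no useful private upper bound on it. Following Knop and Steinke \cite{KS23}, we ask for a private value $\hat\nu$ that is at most $\DC(D)$ with probability $1-\beta$, and is as large as possible.

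Their algorithm is built on the truncated count
\[
\DC(D;\ell):=\max\Big\{\Big|\bigcup_i v_i\Big| : v_i\subseteq u_i \text{ and } |v_i|\le\ell \text{ for all } i\Big\},
\]
which has sensitivity $\ell$. It spends half of the privacy budget on selecting $\ell\le\ellmax$ and the other half on releasing $\DC(D;\ell)$. Their main theorem states that, with probability $1-2\beta$,
\begin{equation}\label{eq:ks}
\hat\nu\ge\max_{\ell\le\ellmax}\ \DC(D;\ell)-\frac{10\ell+18\ell_A^*}{\eps}\log\frac{\ellmax}{\beta},
\end{equation}
where $\ell_A^*$ is a data-dependent value of $\ell$. The running time is $O(|D|^{1.5}\ellmax^2)$.

\subsection{Our Contributions}

Suppose that we were told the best $\ell$. Adding Laplace noise to $\DC(D;\ell)$ and shifting the result down gives a lower bound with confidence $1-\beta$. With probability $1-\gamma$ it is at least
\begin{equation}\label{eq:oracle}
\DC(D;\ell)-\frac\ell\eps\log\frac1{4\beta\gamma}.
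\end{equation}
Our first algorithm nearly matches \eqref{eq:oracle} for all $\ell$ at once. Define
\[
L_1(x):=1+\log(1+x),\qquad L_2(x):=1+\log L_1(x),\qquad \Lambda(x):=L_1(x)\,L_2(x)^2 .
\]

\begin{theorem}[Guarantees of the Main Algorithm]\label{thm:main}
Let $\eps>0$ and $\beta\in(0,\frac12)$. The procedure \textsc{BalancedCount} of Algorithm~\ref{alg:main} has the following properties.
\begin{itemize}
\item \textbf{Privacy:} It is $\eps$-DP.
\item \textbf{Lower bound:} For every $D$, its output satisfies $\pr{\hat\nu\le\DC(D)}\ge1-\beta$.
\item \textbf{Upper bound:} For every $D$ and every $\gamma\in(0,\frac12]$,
\begin{equation}\label{eq:main}
\pr{\hat\nu\ge\max_{\ell\in\N}\ \DC(D;\ell)-\frac\ell\eps\log\frac{\Lambda(\ell)}{\beta\gamma}}\ge1-\gamma .
\end{equation}
\item \textbf{Computational efficiency:} It runs in time $|D|^{1+o(1)}\log(2+1/\eps)$.
\end{itemize}
Given $\ellmax$, a variant has the same privacy and lower bound, and satisfies \eqref{eq:main} over $\ell\le\ellmax$ with $\Lambda(\ell)$ replaced by $\frac14(1+\frac1e\log\ellmax)$.
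\end{theorem}

With $\gamma=\beta$, the bound \eqref{eq:main} is stronger than \eqref{eq:ks} on every dataset. For $\ellmax=1$ the variant gives exactly \eqref{eq:oracle}. An error of order $\frac\ell\eps\log\log\ell$ can be obtained by earlier methods (Section~\ref{sec:related}). What is new here is the running time and the leading constant, which cannot be improved.

\begin{theorem}[Optimality]\label{thm:lower}
Let $\eps\in(0,1]$, $\beta,\gamma\in(0,\frac14]$, $\ellmax\ge3$ and $t\ge0$. Let $\M$ be $\eps$-DP with $\pr{\M(D)\le\DC(D)}\ge1-\beta$ for all $D$. Suppose that $\pr{\M(D)\ge\DC(D)-t\ell/\eps}\ge1-\gamma$ for all $\ell\in[\ellmax]$ and all $D$ with $\max_i|u_i|\le\ell$. Then
\[
t\ge\log\frac{\log\ellmax}{\beta\gamma}-\log\log(e+\log\log\ellmax)-7 .
\]
\end{theorem}

The variant in Theorem~\ref{thm:main} achieves $t\le\log\frac{\log\ellmax}{\beta\gamma}$. The two bounds differ by a constant and a fourfold logarithm.

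\begin{algorithm}
\caption{Distinct Count Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Release}{$m:\N_0\to(0,\infty)$; $\beta$}
\State Sample $Z\gets\Lap(1)$ and let $T=e^Z/(2\beta)$.
\State \Return the least $y\in\N_0$ such that $W(y):=\sum_{y'\ge y}m(y')\le T$.
\EndProcedure
\Procedure{CountFromWeights}{weights; $\eps,\beta$}
\State Sort the weights as $a_1\ge a_2\ge\cdots$, padded with zeros. Let $\lambda(y)=\sum_{k>y}a_k$.
\State Let $p_\eps(z)=1/L_2(\eps z)-1/L_2(\eps z+\eps)$ for $z\in\N_0$.
\State Let $m(y)=\min_{0\le y'\le y}\ e^{\eps\lambda(y')}\,p_\eps(y-y')$ for $y\in\N_0$.
\State \Return \Call{Release}{$m;\beta$}.\Comment{See Appendix~\ref{sec:impl}.}
\EndProcedure
\Procedure{BalancedCount}{$D$; $\eps,\beta$}
\State Assign each distinct element to a person who holds it, so as to minimize $\sum_i n_i^2$, where $n_i$ is the number of elements assigned to person $i$.
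\State Give weight $1/n_i$ to each element assigned to person $i$.
\State \Return \Call{CountFromWeights}{these weights; $\eps,\beta$}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Avoiding the choice of $\ell$.}
Algorithm~\ref{alg:main} never selects $\ell$, and it draws a single Laplace variable. The value $\lambda(y)$ is a fractional version of the number of people who must be deleted to bring the count down to $y$. The distribution $p_\eps$ has a tail heavy enough to cover every noise scale. Adding a person multiplies $m(y)$ by a factor in $[1,e^\eps]$, which alone would give $2\eps$-DP. We show that this factor is also non-increasing in $y$, and this gives $\eps$-DP.

\paragraph{Near-linear-time algorithm.}
The assignment in Algorithm~\ref{alg:main} takes one minimum-cost flow computation. The almost-linear flow algorithms are not practical, so we also give a version that only makes $h$ passes over the data.

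\begin{algorithm}
\caption{Near-Linear-Time Distinct Count Algorithm}\label{alg:water}
\begin{algorithmic}[1]
\Procedure{WaterFillingCount}{$D$; $h\in\N$, $\eps,\beta$}
\State Set $w_x\gets0$ for every distinct element $x$.
\For{$s=1,\dots,h$}
\For{$i=1,\dots,n$}
\State Find $\theta$ such that $\sum_{x\in u_i}\max\{\theta-w_x,0\}=1/h$.
\State Set $w_x\gets\max\{w_x,\theta\}$ for all $x\in u_i$.
\EndFor
\EndFor
\State \Return \Call{CountFromWeights}{$w$; $\eps,\beta$}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Guarantees of the Near-Linear-Time Algorithm]\label{thm:water}
Let $\eps>0$, $\beta\in(0,\frac12)$ and $h\in\N$. Algorithm~\ref{alg:water} has the following properties.
\begin{itemize}
\item \textbf{Privacy:} It is $\eps$-DP.
\item \textbf{Lower bound:} For every $D$, $\pr{\hat\nu\le\DC(D)}\ge1-\beta$.
\item \textbf{Upper bound:} For every $D$ and $\gamma\in(0,\frac12]$, with probability at least $1-\gamma$,
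\begin{align}
\hat\nu&\ge\DC(D)-\frac{\ell_*}{\eps}\log\frac{\Lambda(\ell_*)}{\beta\gamma}&&\text{for }\ell_*=\max_i|u_i|,\label{eq:water1}\\
\hat\nu&\ge\big(1-e^{-\eta^2h/8}\big)\DC(D;\ell)-\frac{(1+\eta)\ell}{\eps}\log\frac{\Lambda(2\ell)}{\beta\gamma}&&\text{for all }\ell\in\N,\ \eta\in(0,1].\label{eq:water2}
\end{align}
\item \textbf{Computational efficiency:} It runs in time $O\big(h|D|+\DC(D)\log(|D|+1/\eps)\big)$.
\end{itemize}
\end{theorem}

The bound \eqref{eq:water1} needs only one pass, whereas the fast algorithm of \cite{KS23} is analyzed with $\frac12\DC(D)$ in place of $\DC(D)$. If $\eps\le1$ and $h\ge8\eta^{-2}\log(n/\eta)$, then $\DC(D;\ell)\le n\ell$ turns \eqref{eq:water2} into
\[
\hat\nu\ge\max_{\ell\in\N}\ \DC(D;\ell)-\frac{(1+2\eta)\ell}{\eps}\log\frac{\Lambda(2\ell)}{\beta\gamma}.
\]
The upper bound on $n$ used to set $h$ must be public, or be obtained from the Laplace mechanism with an additional budget such as $\eta\eps$.

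\paragraph{Instance-optimal algorithm.}
Theorem~\ref{thm:lower} concerns the worst dataset with a given contribution bound. The benchmark for an individual dataset is its \emph{down sensitivity}
\[
\DS_k(D):=\DC(D)-\min_{S\subseteq[n],\ |S|\le k}\DC(D\setminus S),
\]
where $D\setminus S$ omits the people in $S$. By group privacy, every $\eps$-DP lower bound of confidence $1-\beta$ satisfies
\begin{equation}\label{eq:instance}
\pr{\hat\nu>\DC(D)-\DS_k(D)}\le e^{\eps k}\beta\qquad\text{for every $D$ and $k$.}
\end{equation}
So error $\DS_k(D)$ with $k=\frac1\eps\log\frac1{2\beta}$ is unavoidable on \emph{every} dataset.

We always have $\DS_k(D)\le\DC(D)-\DC(D;\ell)+k\ell$, and the gap can be large. For example, let the people be the vertices of the complete graph $K_n$, each holding its incident edges. Then $\DC(D;\ell)\le n\ell$, so the errors in \eqref{eq:ks} and \eqref{eq:main} are $\Omega(n)$ for fixed $\eps$. In contrast, $\DS_k(D)=\binom k2$.

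The shifted inverse mechanism \cite{FDY22} has error $\DS_k(D)$ for a logarithmic $k$, but it searches over all sets of $k$ people. We obtain its guarantee in polynomial time.

\begin{theorem}[Guarantees of the Instance-Optimal Algorithm]\label{thm:down}
Let $\eps\in(0,1]$, $\beta\in(0,\frac13]$ and $\kappa=\frac1\eps\log\frac1\beta$. Algorithm~\ref{alg:down} has the following properties.
\begin{itemize}
\item \textbf{Privacy:} It is $\eps$-DP.
\item \textbf{Lower bound:} For every $D$, $\pr{\hat\nu\le\DC(D)}\ge1-\beta$.
\item \textbf{Upper bound:} For every $D$,
\[
\pr{\hat\nu\ge\DC(D)-\DS_k(D)}\ge1-\beta,\qquad\text{where } k=O\Big(\frac1\eps\log\frac{\DC(D)+1}{\beta}\Big).
\]
\item \textbf{Computational efficiency:} It runs in time $|D|^{O(\kappa\log(2\kappa))}$.
\end{itemize}
\end{theorem}

On $K_n$, with $\eps$ and $\beta$ fixed, the error drops from $\Omega(n)$ to $O(\log^2n)$. In general neither of Theorems~\ref{thm:main} and~\ref{thm:down} implies the other. Running both algorithms with budget $\eps/2$ and keeping the larger output gives both guarantees up to constants.

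The order of $k$ is optimal. Suppose that one integer $k$ works for all datasets with $\DC(D)\le N$. On $k+1$ people who all hold $\{1,\dots,y\}$, with $1\le y\le N$, the output must equal $y$ with probability at least $\frac13$. On the empty dataset these $N$ outputs have total probability at most $\beta$. Hence $k+1\ge\frac1\eps\log\frac N{3\beta}$.

Algorithm~\ref{alg:down} computes $\lambda$ from a linear program that can condition on the disappearance of a constant number of elements. For deletions of $j$ people its integrality gap is at most $e^{\delta j}$, where $\delta$ is small compared with $\eps$. This gap grows too slowly to offset the factor $e^{\eps j/2}$ in $m$, so it does not appear in the error. The running time cannot be polynomial in $1/\eps$ as well.

\begin{proposition}[Hardness]\label{prop:hard}
Assume the randomized Exponential Time Hypothesis (ETH), and let $\alpha\ge1$ be polylogarithmic in $|D|$. No algorithm running in time $\mathrm{poly}(|D|,1/\eps)$ is $\eps$-DP and satisfies
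$\pr{\DC(D)-\alpha\,\DS_{\alpha/\eps}(D)\le\hat\nu\le\DC(D)}\ge\frac9{10}$ for all $D$ and all $\eps\in(0,1]$.
\end{proposition}

We do not know whether the exponent in Theorem~\ref{thm:down} can be made independent of $\eps$ and $\beta$, or how to close the fourfold-logarithmic gap in Theorem~\ref{thm:lower}. We have not evaluated the algorithms experimentally. All proofs are in Appendix~\ref{sec:proofs}.

\section{Related Work}\label{sec:related}

The problem and the benchmark $\DC(D;\ell)$ are taken from Knop and Steinke \cite{KS23}, who select $\ell$ with the generalized exponential mechanism \cite{RS15}. Restricting that mechanism to powers of two already turns $\log\ellmax$ into $\log\log\ellmax$. Dong and Yi \cite{DY23} obtained a doubly logarithmic factor for sums and means without an a priori bound, and proved that its order is necessary. Dong, Fang, Yi, Tao and Machanavajjhala introduced Race-to-the-Top for relational queries \cite{DFYTM22}, and later reduced its optimality ratio to a double logarithm \cite{DFYTM24}. These methods divide the budget among several steps and lose constant factors. Theorem~\ref{thm:lower} sharpens the packing argument of \cite{DY23}.

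The work closest to Theorem~\ref{thm:down} is the shifted inverse mechanism of Fang, Dong and Yi \cite{FDY22}. We borrow its idea of scoring an output by the number of deletions needed to reach it. Related deletion sequences and their linear relaxations appear in \cite{CZ13}. The exact mechanism needs a bound $R$ on the range, and evaluating it by enumeration takes time $n^{\Theta(\eps^{-1}\log(R/\beta))}$. Fang, Dong and Yi also give an approximate polynomial-time version for distinct counts. To our knowledge, no polynomial-time algorithm was known to keep the guarantee $\DS_k$ for distinct counts, even for fixed $\eps$ and $\beta$. Linder, Raskhodnikova, Smith and Steinke \cite{LRSS25} extend that guarantee to black-box functions, again by enumeration. Brown, Linder, Majid and Singhal \cite{BLMS26} give efficient algorithms for monotone statistics, with accuracy measured on random subsamples instead.

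Several of our ingredients have earlier sources. The linear program is a sparse Sherali--Adams relaxation \cite{SA90}, and the use of a convex hierarchy to define a score of sensitivity one follows \cite{HKMN23}. Our release step is a relative of the noisy-threshold methods for monotone queries studied by Durfee \cite{Dur23}. The noise density in the variant of Theorem~\ref{thm:main} is Shtarkov's normalized maximum likelihood density \cite{Sht87} for exponential distributions. The assignment in Algorithm~\ref{alg:main} is an optimal semi-matching \cite{HLLT06}, and its stability is a version of the population monotonicity of egalitarian allocations \cite{Dut90}. Multi-pass water-filling and its analysis by the Gamma distribution are due to Kapralov \cite{Kap13}, and we include a short proof of the form we need. Water-filling has been used for private set union \cite{GGKSSY20}. A near-linear-time Lipschitz extension for edge sums under node privacy is given in \cite{ASSSU26}.

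\section{Technical Background on Differential Privacy}

Two datasets are \emph{neighboring} if one arises from the other by inserting a person at some position.

\begin{definition}[Differential Privacy \cite{DMNS06}]
An algorithm $\M$ is $\eps$-DP if $\pr{\M(D)\in I}\le e^\eps\,\pr{\M(D')\in I}$ for all neighboring $D,D'$ and all measurable sets $I$.
\end{definition}

Iterating the definition gives \emph{group privacy}: for datasets that differ by $k$ people, the factor is $e^{\eps k}$. The distribution $\Lap(1)$ has density $\frac12e^{-|z|}$. Hence the threshold $T$ in \textsc{Release} has density $\phi(v)=\beta\min\{1,(2\beta v)^{-2}\}$ on $(0,\infty)$, and
\begin{equation}\label{eq:T}
\pr{T<1}=\beta,\qquad\pr{T>\tfrac1{4\beta\gamma}}=\gamma\quad\text{for }\gamma\in(0,\tfrac12].
\end{equation}

Logarithms are natural, $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. People with empty sets are discarded. We write $V=\bigcup_iu_i$ and $N=|V|=\DC(D)$. The \emph{holders} of an element $x$ are $H(x)=\{i:x\in u_i\}$, and $H(X)=\bigcup_{x\in X}H(x)$. Thus $\DS_k(D)$ is the maximum of $|\{x\in V:H(x)\subseteq S\}|$ over $|S|\le k$.

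In running times we assume $|D|\ge2$, constant-time hashing of elements, and exact real arithmetic with $\exp$, $\log$, floor and Laplace sampling. We cite three algorithmic facts.
\begin{itemize}
\item Minimum-cost flow on $M$ arcs, with polynomially bounded integer capacities and costs, can be solved exactly and deterministically in time $M^{1+o(1)}$ \cite{BCK23}.
\item The level $\theta$ in Algorithm~\ref{alg:water} can be found in time $O(|u_i|)$ \cite{Bru84}.
\item Under ETH, for some constant $C$, no polynomial-time algorithm approximates the maximum number of edges spanned by $k$ vertices of an $n$-vertex graph within a factor $n^{1/(\log\log n)^C}$ \cite{Man17}. The same reduction excludes randomized algorithms under randomized ETH.
\end{itemize}

\appendix
\section{Proofs}\label{sec:proofs}

Throughout, $D'$ is $D$ with one person added.

\subsection{The Release Step}

\begin{lemma}[Privacy of \textsc{Release}]\label{lem:release}
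Let $m,m'$ be positive and summable, with $1\le m'(y)/m(y)\le e^\eps$ for all $y$. Then the probabilities of any output under $m$ and under $m'$ are within a factor $e^{2\eps}$. If $m'(y)/m(y)$ is non-increasing in $y$, they are within a factor $e^\eps$.
\end{lemma}

\begin{proof}
The density of $T$ satisfies $A^{-2}\phi(v)\le\phi(v')\le\phi(v)$ whenever $v\le v'\le Av$. For $y\ge0$,
\[
\pr{\hat\nu=y+1}=\pr{W(y+1)\le T<W(y)}=m(y)\int_0^1\phi\big(W(y+1)+t\,m(y)\big)\,dt .
\]
Let $B=m'(y)/m(y)$ and $A=\sup_{y'\ge y}m'(y')/m(y')$. Replacing $m$ by $m'$ multiplies the first factor by $B$, and multiplies the argument of $\phi$ by a number in $[1,A]$. So the probability is multiplied by a number in $[B/A^2,B]\subseteq[e^{-2\eps},e^\eps]$. If the ratio is non-increasing, then $A=B$ and the interval is $[1/B,B]$.

Finally, $\pr{\hat\nu=0}=\pr{T\ge W(0)}$. This is multiplied by a number in $[e^{-\eps},1]$, because
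$\pr{T\ge e^\eps v}=e^\eps\int_v^\infty\phi(e^\eps t)\,dt\ge e^{-\eps}\,\pr{T\ge v}$.
\end{proof}

Let $Q(x)=1/L_2(x)$ and $q(x)=-Q'(x)=\frac1{(1+x)\Lambda(x)}$. Then $q$ is a probability density on $[0,\infty)$, and $p_\eps(z)=\int_{\eps z}^{\eps z+\eps}q$ is a probability distribution on $\N_0$.

\begin{lemma}[The Noise Distribution]\label{lem:noise}
The numbers $\sigma_z:=\log\frac{p_\eps(z)}{p_\eps(z+1)}$ are positive and non-increasing, and $\sigma_z\le4/z$ for $z\ge1$. For every real $\ell\ge1$ and every $z\in\N_0$,
\begin{equation}\label{eq:dominate}
p_\eps(z)\ge\frac1{4\Lambda(\ell)}\big(1-e^{-\eps/\ell}\big)e^{-\eps z/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
We compute
\[
-(\log q)'(x)=\frac1{1+x}\Big(1+\frac1{L_1(x)}+\frac2{L_1(x)L_2(x)}\Big).
\]
This is positive, decreasing and at most $4/(1+x)$. It follows that $0<\sigma_z\le4\eps/(1+\eps z)$ and that $q$ is log-convex. By Cauchy--Schwarz, $p_\eps(z+1)^2\le p_\eps(z)p_\eps(z+2)$, so $\sigma_z$ is non-increasing.

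For $x\ge1$ the bracket is less than $3$. So for $r\ge1$ we have $q(r\ell)\ge r^{-3}q(\ell)\ge\frac12e^{-r}q(\ell)$, using $r^3e^{-r}\le27/e^3<2$. The outer inequality also holds for $r\le1$, since $q$ decreases. As $q(\ell)\ge\frac1{2\ell\Lambda(\ell)}$, we get $q(x)\ge\frac1{4\Lambda(\ell)}\cdot\frac1\ell e^{-x/\ell}$ for all $x\ge0$. Integrating over $[\eps z,\eps z+\eps]$ gives \eqref{eq:dominate}.
\end{proof}

A \emph{stable weighting} assigns to each dataset a sequence $a_1(D)\ge a_2(D)\ge\cdots\ge0$ with $\DC(D)$ nonzero terms, in such a way that
\[
a_k(D)\le a_k(D')\ \text{ for all }k\qquad\text{and}\qquad\sum_ka_k(D')\le\sum_ka_k(D)+1 .
\]
Given a stable weighting, let $F(D;\ell):=\sum_k\min\{1,\ell a_k(D)\}$.

\begin{lemma}[Counting from Weights]\label{lem:weights}
On a stable weighting, \textsc{CountFromWeights} is $\eps$-DP and $\pr{\hat\nu\le\DC(D)}\ge1-\beta$. For $\gamma\in(0,\frac12]$, with probability at least $1-\gamma$,
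\[
\hat\nu\ge F(D;\ell)-\frac\ell\eps\log\frac{\Lambda(\ell)}{\beta\gamma}\qquad\text{for all real }\ell\ge1 .
\]
\end{lemma}

\begin{proof}
\textbf{Privacy:} Stability gives $0\le\lambda_{D'}(y)-\lambda_D(y)\le1$ for all $y$. Hence $1\le m_{D'}(y)/m_D(y)\le e^\eps$. Next, $\log p_\eps(z)=\log p_\eps(0)-\sigma_0-\dots-\sigma_{z-1}$, so
\begin{equation}\label{eq:merge}
\log m_D(y)=\log p_\eps(0)+\eps\sum_ka_k-\max_{0\le y'\le y}\Big(\sum_{k\le y'}\eps a_k+\sum_{z<y-y'}\sigma_z\Big).
\end{equation}
Both $(\eps a_k)$ and $(\sigma_z)$ are non-increasing. The maximum is therefore the sum of the $y$ largest entries of the list obtained by merging them. So $\log m_D(y-1)-\log m_D(y)$ is the $y$th largest entry of this list, which cannot decrease when we pass from $D$ to $D'$. Hence $m_{D'}/m_D$ is non-increasing, and Lemma~\ref{lem:release} applies.

\textbf{Lower bound:} For $y\ge N$, the choice $y'=N$ gives $m_D(y)\le p_\eps(y-N)$. So $m_D$ is summable and $W(N)\le1$. If $T\ge1$ then $\hat\nu\le N$, and this has probability $1-\beta$ by \eqref{eq:T}.

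\textbf{Upper bound:} Fix $\ell\ge1$ and write $F=F(D;\ell)$. For every $y'$,
\[
\lambda_D(y')\ge\sum_k\min\{a_k,1/\ell\}-y'/\ell=(F-y')/\ell .
\]
With \eqref{eq:dominate} this gives $m_D(y)\ge\frac1{4\Lambda(\ell)}(1-e^{-\eps/\ell})e^{\eps(F-y)/\ell}$. Summing the geometric series,
\[
T\ge W(\hat\nu)\ge\frac1{4\Lambda(\ell)}e^{\eps(F-\hat\nu)/\ell}.
\]
On the event $T\le\frac1{4\beta\gamma}$, this rearranges to the claim for every $\ell$. Now apply \eqref{eq:T}.
\end{proof}

\subsection{The Main Algorithm and Its Optimality}

\begin{lemma}[Balanced Weights]\label{lem:balanced}
The weights computed by \textsc{BalancedCount} satisfy $F(D;\ell)=\DC(D;\ell)$ for all $\ell\in\N$, and they form a stable weighting.
\end{lemma}

\begin{proof}
We have $F(D;\ell)=\sum_i\min\{n_i,\ell\}$. This is at most $\DC(D;\ell)$, because each person can keep up to $\ell$ assigned elements. For the reverse inequality, draw an arc $i\to i'$ if $i'$ holds an element assigned to $i$. No path leads from $i$ to $i'$ with $n_i\ge n_{i'}+2$, since moving one element along each arc would decrease $\sum_in_i^2$. Let $S$ consist of the people with $n_i>\ell$ and all those reachable from them. Then $n_i\ge\ell$ inside $S$ and $n_i\le\ell$ outside $S$. People outside $S$ hold no element assigned to $S$. Therefore
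\[
\DC(D;\ell)\le\ell|S|+\sum_{i\notin S}n_i=\sum_i\min\{n_i,\ell\}.
\]

All weights are at most $1$, so their sum is $\DC(D;1)$. This increases by at most $1$ when a person is added. It remains to prove $a_k(D)\le a_k(D')$.

Let $u$ be the new person's set and $V'=V\cup u$. For $s>0$ and $X\subseteq V'$, define
\[
f_s(X)=s\,|V'\setminus X|+|H(X)|,\qquad f'_s(X)=f_s(X)+\mathbf 1[X\cap u\ne\emptyset],
\]
where $H$ refers to $D$. Let $\rho(s)$ and $\rho'(s)$ be the minima of $f_s$ and $f'_s$. By the max-flow min-cut theorem, $\DC(D;\ell)=\ell\rho(1/\ell)$ and $\DC(D';\ell)=\ell\rho'(1/\ell)$.

Let $X$ be a largest minimizer of $f_s$, and let $X'$ be any minimizer of $f'_s$. Since $f_s$ is submodular and $f'_s-f_s$ is monotone,
\[
f_s(X\cup X')-f_s(X)\le f_s(X')-f_s(X\cap X')\le f'_s(X')-f'_s(X\cap X')\le0 .
\]
Hence $X'\subseteq X$. The functions $\rho$ and $\rho'$ are piecewise linear. Away from breakpoints their slopes at $s$ are $|V'\setminus X|$ and $|V'\setminus X'|$. So the slope of $\rho'$ is at least that of $\rho$.

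Every nonzero weight is the reciprocal of an integer. So $s\mapsto\sum_k\min\{a_k(D),s\}$ is linear on $[\frac1{\ell+1},\frac1\ell]$, with slope $|\{k:a_k(D)\ge1/\ell\}|$. It agrees with $\rho$ at both endpoints, and the same holds for $D'$ and $\rho'$. Thus, for every $\ell$, the dataset $D'$ has at least as many weights of size $\ge1/\ell$ as $D$ has. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Privacy, lower bound and upper bound:} Combine Lemmas~\ref{lem:weights} and~\ref{lem:balanced}.

For the variant, replace $q$ by $C^{-1}\max_{1\le\ell\le\ellmax}\frac1\ell e^{-x/\ell}$, with $\ell$ real. The maximum equals $e^{-x}$ on $[0,1]$, equals $\frac1{ex}$ on $[1,\ellmax]$, and equals $\frac1{\ellmax}e^{-x/\ellmax}$ afterwards. So the normalizing constant is $C=1+\frac1e\log\ellmax$. This density is decreasing and log-convex, and it gives \eqref{eq:dominate} for $\ell\le\ellmax$ with $C$ in place of $4\Lambda(\ell)$. The proof of Lemma~\ref{lem:weights} uses nothing else about $q$.

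\textbf{Computational efficiency:} Join a source to person $i$ by $|u_i|$ arcs of costs $1,3,5,\dots$. Join each person to their elements, and each element to a sink, at no cost. Give all arcs capacity one. An integral minimum-cost flow of value $N$ is an optimal assignment. The network has $O(|D|)$ arcs, so this takes time $|D|^{1+o(1)}$. Appendix~\ref{sec:impl} covers the remaining steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\ell\in[\ellmax]$. Let $D_k$ consist of the first $k$ people of a sequence who hold disjoint sets of size $\ell$. Define
\[
g=\Big\lfloor\frac1\eps\log\frac1{2\gamma}\Big\rfloor,\quad b=\Big\lfloor\frac1\eps\log\frac1{4\beta}\Big\rfloor,\quad k_2=\Big\lceil\frac{t+1}\eps\Big\rceil,\quad k_1=\max\{k_2-g,0\},\quad k_0=\max\{k_1-b,0\}.
\]
By hypothesis, $\pr{\M(D_{k_2})<\ell/\eps}\le\gamma$ and $\pr{\M(D_{k_0})>k_0\ell}\le\beta$. By group privacy, these two events have probability at most $\frac12$ and $\frac14$ on $D_{k_1}$. So $\M(D_{k_1})$ lies in $I_\ell:=[\ell/\eps,k_0\ell]$ with probability at least $\frac14$.

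In particular, $r:=\eps k_0\ge1$. Hence $k_1=k_0+b$ and $k_2=k_0+b+g$. Applying group privacy again,
\[
\pr{\M(\emptyset)\in I_\ell}\ge\tfrac14e^{-\eps(k_0+b)}\ge\beta e^{-r}.
\]
The number $r$ does not depend on $\ell$. Let $\ell$ run over the powers of $\lfloor r\rfloor+1$ in $[\ellmax]$. This gives at least $\log\ellmax/\log(r+1)$ disjoint intervals, all contained in $(0,\infty)$. Since $\pr{\M(\emptyset)>0}\le\beta$, we conclude that $e^r\log(r+1)\ge\log\ellmax$. Whether or not $r\le\log\log\ellmax$, this implies
\[
r\ge\log\log\ellmax-\log\log(e+\log\log\ellmax).
\]
Finally, $r=\eps(k_2-g-b)\le t+1+3\eps-\log\frac1{8\beta\gamma}\le t+7-\log\frac1{\beta\gamma}$.
\end{proof}

\subsection{The Near-Linear-Time Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:water}]
\textbf{Privacy and lower bound:} Suppose that $w\le w'$ coordinatewise and the same person updates both vectors. The level $\theta$ found for $w$ is at most the level found for $w'$, so the inequality is preserved. The updates of an additional person only increase $w'$. So the final weights for $D'$ dominate those for $D$, also after sorting. Each person adds total weight $1$, and every element receives positive weight. The weighting is therefore stable, and Lemma~\ref{lem:weights} applies.

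\textbf{Upper bound:} Each update by person $i$ raises $\min_{x\in u_i}w_x$ by at least $1/(h|u_i|)$. So all final weights are at least $1/\ell_*$, and $F(D;\ell_*)=\DC(D)$. Lemma~\ref{lem:weights} now gives \eqref{eq:water1}.

For \eqref{eq:water2}, fix $\ell\in\N$ and let $M=\DC(D;\ell)$. Choose disjoint sets $v_i\subseteq u_i$ of size at most $\ell$ and of total size $M$. Let $w^s$ be the weights after $s$ passes, and for $\theta\ge0$ define
\[
R_s(\theta)=M\theta-\sum_x\min\{w^s_x,\theta\}.
\]
Its right derivative is $R_s'(\theta)=M-|\{x:w^s_x>\theta\}|$. So at least $R'_s(\theta)$ elements of $\bigcup_iv_i$ have $w^s_x\le\theta$, and they meet at least $R_s'(\theta)/\ell$ of the sets $v_i$. Each of the corresponding people used a level at most $\theta$ in pass $s$, and so increased $\sum_x\min\{w_x,\theta\}$ by $1/h$. Thus
\[
R_{s-1}(\theta)-R_s(\theta)\ge\frac{R'_s(\theta)}{h\ell}.
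\]
Multiply by $h\ell e^{h\ell\theta}$ and integrate, using $R_s(0)=0$. This gives
\[
R_s(\theta)\le\int_0^\theta h\ell\,e^{-h\ell t}R_{s-1}(\theta-t)\,dt .
\]
Since $R_0(\theta)=M\theta$, induction yields $R_h(\theta)\le M\,\mathbb E\max\{\theta-\Gamma/(h\ell),0\}$, where $\Gamma$ is a sum of $h$ independent standard exponential variables. Take $\theta=\frac1{(1+\eta)\ell}$. Then
\[
F(D;(1+\eta)\ell)=M-\frac{R_h(\theta)}\theta\ge M\Big(1-\pr{\Gamma<\tfrac h{1+\eta}}\Big)\ge M\big(1-e^{-\eta^2h/8}\big).
\]
The last step is the Chernoff bound $\pr{\Gamma\le(1-\xi)h}\le e^{-h\xi^2/2}$ with $\xi=\frac\eta{1+\eta}\ge\frac\eta2$. Apply Lemma~\ref{lem:weights} at $(1+\eta)\ell$.

\textbf{Computational efficiency:} Each pass takes time $O(|D|)$. Appendix~\ref{sec:impl} covers the remaining steps.
\end{proof}

\subsection{The Instance-Optimal Algorithm}

Fix an integer $c\ge1$ and let $\delta=(1+\log c)/c$.

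\begin{definition}\label{def:pseudo}
For $j,y\in\N_0$, a \emph{$(j,y)$-pseudo-deletion} of $D$ is a family of numbers $\mu(X,B)\ge0$, indexed by $X\subseteq V$ with $|X|\le c$ and by $B\subseteq[n]$, such that:
\begin{enumerate}
\item[(P1)] $\mu(\emptyset,\emptyset)=1$, and $\mu$ is non-increasing in each argument;
\item[(P2)] $\mu(X,B)=\mu(X,B\cup H(X))$;
\item[(P3)] $\sum_{i\in[n]}\mu(X,B\cup\{i\})\le j\,\mu(X,B)$;
\item[(P4)] $\sum_{x\in V}\big(\mu(X,\emptyset)-\mu(X\cup\{x\},\emptyset)\big)\le y\,\mu(X,\emptyset)$ whenever $|X|<c$.
\end{enumerate}
Let $\lambda_D(y)$ be the least $j$ for which a $(j,y)$-pseudo-deletion exists.
\end{definition}

One may read $\mu(X,B)$ as the probability that the elements of $X$ disappear and the people of $B$ are deleted. A set $S$ with $|S|\le j$ and $\DC(D\setminus S)\le y$ gives the pseudo-deletion $\mu(X,B)=\mathbf 1[H(X)\cup B\subseteq S]$. So $\lambda_D(y)$ is finite, and $\lambda_D(y)=0$ for $y\ge N$. The terms $i\in B$ of (P3), together with (P2), show that
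\begin{equation}\label{eq:size}
\mu(X,B)>0\quad\Longrightarrow\quad|H(X)\cup B|\le j .
\end{equation}

\begin{algorithm}
\caption{Instance-Optimal Distinct Count Algorithm}\label{alg:down}
\begin{algorithmic}[1]
\Procedure{RelaxedCount}{$D$; $\eps,\beta$}
\State Let $c$ be the least positive integer with $\delta=(1+\log c)/c\le\eps/(24\log(1/\beta))$.
\State Let $\lambda_D$ be as in Definition~\ref{def:pseudo}, and let $U=\beta^{-2}$.
\State Let $m(y)=\min\big\{U,\ \min_{0\le y'\le y}e^{\eps\lambda_D(y')/2}\,p_1(y-y')\big\}$ for $y\in\N_0$.
\State \Return \Call{Release}{$m;\beta$}.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Sensitivity]\label{lem:sens}
For all $y$, we have $\lambda_D(y)\le\lambda_{D'}(y)\le\lambda_D(y)+1$.
\end{lemma}

\begin{proof}
Call the new person $n+1$, and let $H'$ denote holders in $D'$. Note that $H'(X)\cap[n]=H(X\cap V)$.

Given a $(j,y)$-pseudo-deletion $\mu$ of $D$, set $\mu'(X,B)=\mu(X\cap V,B\cap[n])$. Then (P1) and (P2) hold. The sum in (P3) gains one term, equal to $\mu'(X,B)$. The new elements contribute zero to (P4). So $\mu'$ is a $(j+1,y)$-pseudo-deletion of $D'$.

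Conversely, restrict a $(j,y)$-pseudo-deletion $\mu'$ of $D'$ to $X\subseteq V$ and $B\subseteq[n]$. Then (P1) holds, and (P3) and (P4) only lose nonnegative terms. Property (P2) follows from
$\mu'(X,B)\ge\mu'(X,B\cup H(X))\ge\mu'(X,B\cup H'(X))=\mu'(X,B)$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
If $j=\lambda_D(y)$, then
\[
N-y\le e^{\delta j}\,\DS_j(D)\qquad\text{and}\qquad N-y\le\DS_{3je^{\delta j}}(D).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a $(j,y)$-pseudo-deletion and let $r=\lfloor j/c\rfloor$. Start with $X=\emptyset$. As long as $|X|<c$ and some $x$ has $\mu(X\cup\{x\},\emptyset)>0$ and $|H(x)\setminus H(X)|>r$, add $x$ to $X$. After $c$ steps we would have $|H(X)|\ge c(r+1)>j$, contradicting \eqref{eq:size}. So the process stops with $|X|<c$ and $\mu(X,\emptyset)>0$.

Let $A=H(X)$, so $|A|\le j$. For $B\subseteq[n]$ with $|B|\le r$, define
\[
\xi(B)=\frac{\mu(X,B)}{\mu(X,\emptyset)}\in[0,1],\qquad w(B)=|\{x\in V:H(x)\setminus A=B\}| .
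\]
If $\mu(X\cup\{x\},\emptyset)>0$, then $|H(x)\setminus A|\le r$ because the process has stopped. Moreover, $\mu(X\cup\{x\},\emptyset)\le\mu(X,H(x)\setminus A)$ by (P2) and (P1). Hence (P4) gives
\begin{equation}\label{eq:round}
N-y\le\sum_{x\in V}\frac{\mu(X\cup\{x\},\emptyset)}{\mu(X,\emptyset)}\le\sum_{|B|\le r}w(B)\,\xi(B).
\end{equation}
Applying (P3) $s$ times shows that $\sum_{|B|=s}\xi(B)\le j^s/s!$. Therefore
\[
\sum_{|B|\le r}\xi(B)\le\sum_{s\le r}\frac{j^s}{s!}\le c^r\sum_{s\le r}\frac{(j/c)^s}{s!}\le c^{j/c}e^{j/c}=e^{\delta j}.
\]

If $\xi(B)>0$, then $|A\cup B|\le j$ by \eqref{eq:size}, and so $w(B)\le\DS_j(D)$. This proves the first bound. For the second, let $K=\lceil e^{\delta j}\rceil$. Since $\xi\le1$, the right side of \eqref{eq:round} is at most the sum of the $K$ largest values $w(B)$. These count disjoint sets of elements, all of which disappear if we delete $A$ and the corresponding sets $B$. That deletes at most $j+rK\le3je^{\delta j}$ people.
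\end{proof}

\begin{lemma}[Solving the Relaxation]\label{lem:lp}
Whether $\lambda_D(y)\le j$ can be decided in time polynomial in $|D|$ and $(N+1)^c\,2^{c+j}$, for $y\le N$.
\end{lemma}

\begin{proof}
Call $(X,B)$ \emph{relevant} if there is $X'\supseteq X$ with $|X'|\le c$, $|H(X')|\le j$ and $B\subseteq H(X')$. There are at most $(N+1)^c2^{c+j}$ relevant pairs, and we can list them. They include $(\emptyset,\emptyset)$ and are closed under taking subsets. Also, $(X,B)$ is relevant if and only if $(X,B\cup H(X))$ is.

Setting $\mu$ to zero on all other pairs therefore preserves (P1), (P2) and (P3). By \eqref{eq:size} it changes no value $\mu(X,\emptyset)$, so it preserves (P4). All constraints whose pairs are irrelevant then hold trivially, and what remains is a linear program of the stated size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
Write $p=p_1$ and $b=\log(1/\beta)\ge1$.

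\textbf{Privacy:} By Lemma~\ref{lem:sens}, $1\le m_{D'}(y)/m_D(y)\le e^{\eps/2}$ for all $y$. Apply the first part of Lemma~\ref{lem:release} with $\eps/2$.

\textbf{Lower bound:} For $y\ge N$ we have $m(y)\le p(y-N)$. So $W(N)\le1$, and $\hat\nu\le N$ whenever $T\ge1$.

\textbf{Upper bound:} We may assume $N\ge1$. Define
\[
E=2U\Lambda(N),\qquad\tau=\frac4\eps\log E,\qquad k_0=3\tau e^{\delta\tau},\qquad k_1=\frac2\eps\log(EN),\qquad k=k_0+k_1 .
\]
Let $D_0$ be obtained from $D$ by deleting at most $k_0$ people so that $N_0:=\DC(D_0)=N-\DS_{k_0}(D)$. Let $G=\DS_{k_1}(D_0)$. Then $N_0-G\ge N-\DS_k(D)$. We show that $\hat\nu\ge N_0-G$ whenever $T<U$, which has probability at least $1-\beta$ by \eqref{eq:T}. We may assume $N_0-G\ge1$.

Consider integers $0\le y'\le y\le N_0-1$. Put $d=N_0-y'\in[1,N]$ and $j=\lambda_D(y')$. We claim that
\begin{equation}\label{eq:claim}
e^{\eps j/2}\ge\frac{Ed}{G+1}.
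\end{equation}
If $j>k_1$, then $e^{\eps j/2}\ge EN$ and we are done. So suppose $j\le k_1$. Since $N-y'>\DS_{k_0}(D)$, the second bound of Lemma~\ref{lem:round} forces $j>\tau$. By Lemma~\ref{lem:sens}, $\lambda_{D_0}(y')\le j$. The first bound of Lemma~\ref{lem:round}, applied to $D_0$, then gives $d\le e^{\delta j}G$. As $\delta\le\eps/4$,
\[
e^{\eps j/2}\ge e^{\eps\tau/4}e^{\delta j}\ge\frac{Ed}{G+1},
\]
which proves \eqref{eq:claim}.

Next, $y-y'\le d-1$, so $p(y-y')\ge p(d-1)\ge q(d)\ge\frac1{2d\Lambda(N)}$. With \eqref{eq:claim}, this shows that $m(y)\ge U/(G+1)$ for every $y\le N_0-1$. Summing over the $G+1$ largest such $y$ gives $W(N_0-G-1)\ge U>T$. Hence $\hat\nu\ge N_0-G$.

It remains to bound $k$. Let $L=L_1(N)$. Since $\Lambda(N)\le L^3$, we have $E\le2e^{2b}L^3$. So $k_1=O((b+L)/\eps)$ and $\tau=O((b+\log L)/\eps)$. By the choice of $\delta$,
\[
e^{\delta\tau}\le E^{1/(6b)}\le2L^{1/(2b)}.
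\]
If $b\ge\log L$, this gives $k_0=O(b/\eps)$. Otherwise it gives $k_0=O(\sqrt L\log L/\eps)=O(L/\eps)$. In both cases $k=O((b+L)/\eps)$, as required.

\textbf{Computational efficiency:} We have $c=O(\kappa\log(2\kappa))$. Let $J=\frac2\eps\log(U/p(N))$, so that $2^J=|D|^{O(\kappa)}$. By Lemma~\ref{lem:lp}, in time $|D|^{O(\kappa\log(2\kappa))}$ we can compute all values $\lambda_D(y')$ with $y'\le N$ that are at most $J$.

The larger values do not affect $m$. If $\lambda_D(y')>J$, then $e^{\eps\lambda_D(y')/2}p(y-y')\ge U\,p(y)/p(N)$. For $y\le N$ this is at least $U$. For $y>N$ it is at least the term $p(y-N)$ that comes from $y'=N$. Indeed, $p(y)/p(y-N)\ge p(N)/p(0)\ge p(N)$ because $\sigma_z$ is non-increasing.

Finally, let $y\ge N+8N/\eps$. By Lemma~\ref{lem:noise}, $p(y-N)\le e^{\eps/2}p(y)$. For $y'<N$ we have $\lambda_D(y')\ge1$, by Lemma~\ref{lem:round} and $\DS_0(D)=0$. For $y'\ge N$ we have $p(y-y')\ge p(y-N)$. Hence $m(y)=p(y-N)$ and $W(y)=Q(y-N)$. So we can tabulate $W$ on the first $O(N/\eps)$ integers and invert it in closed form on the rest.
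\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Take a graph and an integer $k$ between $2$ and its number of vertices. Let each vertex be a person who holds its incident edges. Then $\DS_k(D)$ is the maximum number of edges spanned by $k$ vertices. Averaging over the $k$-subsets of a set of at most $\alpha k$ vertices gives $\DS_{\alpha k}(D)\le2\alpha^2\DS_k(D)$.

Run the supposed algorithm with $\eps=1/k$. By \eqref{eq:instance}, $\DC(D)-\hat\nu<\DS_k(D)$ with probability at most $e/10$. By hypothesis, $\DC(D)-\hat\nu>2\alpha^3\DS_k(D)$ with probability at most $1/10$. So $\DC(D)-\hat\nu$ approximates $\DS_k(D)$ within the factor $2\alpha^3$ with probability more than $0.6$, and a median of repetitions amplifies this probability. The factor is polylogarithmic, which contradicts \cite{Man17}.
\end{proof}

\section{Implementing the Release Step}\label{sec:impl}

We show that \textsc{CountFromWeights} can be executed exactly in time $O(N\log(|D|+1/\eps))$, although $m$ has infinite support.

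In Algorithms~\ref{alg:main} and~\ref{alg:water}, every nonzero weight is at least $1/|D|$. Since $\sigma_z\le4/z$, only the terms with $z\le4|D|/\eps$ can precede such a weight in the merged list of \eqref{eq:merge}. We sort the weights and find the position of each one by binary search on $z$.

The merged list then consists of $N$ weights and at most $N+1$ runs of consecutive terms $\sigma_z$, the last of which is infinite. On a run that is preceded by $k$ weights, \eqref{eq:merge} gives $m(y)=e^{\eps\lambda(k)}p_\eps(y-k)$. The sum of $m$ over any part of this run is thus $e^{\eps\lambda(k)}$ times a difference of two values of $Q$. One backward scan computes $W$ at the boundaries of all runs and finds where $W$ crosses $T$. Inside a run, the crossing point follows from the formula $Q^{-1}(v)=\exp(e^{1/v-1}-1)-1$.

\end{document}
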